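\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[Dynamical degrees and heights on the Fatou set]{Dynamical degrees and height growth on the Fatou set over a global field of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a dominant endomorphism of a smooth quasi-projective variety of any dimension over a global field $K$. Let $x$ be a point whose orbit is Zariski dense and avoids the critical locus, and which lies in the Fatou set at the finitely many bad places. When $K$ has positive characteristic, we prove that the height of $f^n(x)$ is at least a constant multiple of $\deg (f^n)$. Thus the Kawaguchi--Silverman conjecture holds at $x$, with no hypothesis on the birational type of the variety or on the dynamical degrees of $f$. When $K$ is a number field, we prove the same lower bound with the degree of $f^n$ along some curve through the orbit, which reduces the conjecture at $x$ to a geometric statement. For polynomial maps in positive characteristic, a version without the Fatou hypothesis is also obtained. The proofs combine the Schneider--Lang method with Frobenius roots of ideals.
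\end{abstract}
\maketitle

\section{Introduction}

Dynamical degrees measure how fast the iterates of a rational map increase the degrees of subvarieties. Over $\mathbb{C}$, their existence is due to Russakovskii--Shiffman and Dinh--Sibony \cite{DS}. Truong \cite{Tr} constructed them over every field, together with their relative versions and a product formula, so that they could be used in algebraic dynamics. Another construction was given by Dang \cite{Da}.

The main expected arithmetic application is the conjecture of Kawaguchi and Silverman \cite{KS,Si}. It predicts that along a Zariski dense orbit, the height grows at the exponential rate $\lambda _1(f)$. The upper bound is known, by Matsuzawa \cite{Ma} for number fields and by Xie \cite{Xi} for function fields:
\begin{equation}\label{upper}
\limsup _{n\rightarrow\infty}h^+(f^n(x))^{1/n}\leq \lambda _1(f).
\end{equation}
See \cite{HS,Zh} for recent work on height growth. The lower bound for a given orbit has been proven for special classes, among them monomial maps \cite{Si}, endomorphisms of smooth projective surfaces \cite{MSS} and of hyper-K\"ahler manifolds \cite{LS}, and generic orbits of maps with $\lambda _1>\lambda _2$ \cite{MW}. These proofs rest on a group structure, on classification, or on a big divisor class adapted to $f$. For a general map, Matsuzawa and Xie \cite{MX} construct orbits whose growth rate is close to $\lambda _1(f)$, but their starting point cannot be prescribed.

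This paper proves a lower bound for a prescribed orbit of an arbitrary endomorphism. The hypotheses on the variety and on the map are replaced by local hypotheses on the orbit.

{\bf Notation.} Let $K$ be a global field, that is, a number field or the function field of a curve over a finite field. Let $X\subset \mathbb{P}^M_K$ be a smooth, geometrically irreducible, quasi-projective variety of dimension $d\geq 1$, and $f:X\rightarrow X$ a dominant morphism. We write $h$ for the logarithmic Weil height on $\mathbb{P}^M$ and $h^+=\max (h,1)$.

For a subvariety $W\subset X_{\overline K}$ of dimension $e\geq 1$, let $\Gamma _n(W)\subset \mathbb{P}^M\times \mathbb{P}^M$ be the closure of the graph of $f^n|_W$. With $H_1,H_2$ the two hyperplane classes, put
$$\deg (f^n|_W)=H_1^{e-1}\cdot H_2\cdot \Gamma _n(W),\qquad \deg (f^n)=\deg (f^n|_X).$$
Then $\lambda _1(f)=\lim \deg (f^n)^{1/n}$.

Let $x\in X(K)$ and $x_n=f^n(x)$. The orbit of $x$ is \emph{unramified} if $f$ is \'etale at every $x_n$. We call $x$ a \emph{Fatou point} if, for every place $v$, the maps $f^n:X(\mathbb{C}_v)\rightarrow \mathbb{P}^M(\mathbb{C}_v)$ are equicontinuous at $x$ for the chordal metric. This condition is automatic at all but finitely many places, and it allows the orbit to tend to the boundary of $X$.

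The main results are the following.

\begin{theorem}\label{main}
Assume that $K$ has characteristic $p>0$. Let $x\in X(K)$ be a Fatou point whose orbit is unramified and Zariski dense. Then there is $C>0$ such that
$$\deg (f^n)\leq C\,h^+(f^n(x))\qquad \text{for all }n\geq 0.$$
In particular $\lim h^+(f^n(x))^{1/n}=\lambda _1(f)$.
\end{theorem}

\begin{theorem}\label{curve}
Let $K$ be any global field. Let $x\in X(K)$ be a Fatou point whose orbit is unramified and infinite. Then there are a curve $Z\subset X_{\overline K}$ through a point of the orbit and a constant $C>0$ such that
$$\deg (f^n|_Z)\leq C\,h^+(f^n(x))\qquad \text{for all }n\geq 0.$$
\end{theorem}

For polynomial maps, the Fatou hypothesis can be dropped if the point is thickened by an arbitrarily small amount.

\begin{theorem}\label{thick}
Assume that $K$ has characteristic $p>0$. Let $f$ be a polynomial self-map of $\mathbb{A}^d_K$, and let $x\in K^d$ have an unramified, Zariski dense orbit. For every $0<r\leq 1$ there is $C>0$ such that, for all $n\geq 0$,
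$$\deg (f^n)\leq C\Big(1+\sum _v\log ^+\sup _{z\in \mathbb{C}_v^d,\ \|z-x\|_v\leq r}\|f^n(z)\|_v\Big).$$
\end{theorem}

\begin{remark}
1) These results do not settle the Kawaguchi--Silverman conjecture. They leave open the points which lie in the Julia set at a bad place. Over number fields they also leave open the orbits which meet a curve of slow degree growth.

2) Theorem \ref{main} compares heights with $\deg (f^n)$ up to a constant factor. Hence it also has content when $\lambda _1(f)=1$.

3) Fatou points need not have maximal height growth. For $f(z_1,z_2)=(z_1^3,z_2^2)$, the open set $|z_1|<1<|z_2|$ escapes at the rate $2$, whereas $\lambda _1(f)=3$. Here the function $z_1$ explains why an orbit of slow growth is not dense. For a general map no such function is known, and the proofs do not use one.
\end{remark}

{\bf Main idea for the proof of Theorem \ref{main}.} Transport a formal chart at $x$ along the orbit. Because $x$ is a Fatou point, all the resulting charts have the same arithmetic radius. If the degrees grow faster than the heights, Siegel's lemma gives a small polynomial in $(y,f^n(y))$ which vanishes to high order at many points of the orbit. This is the setting of the Schneider--Lang method.

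In Bombieri's treatment of that method \cite{Bo}, $L^2$ estimates turn functions with high multiplicities into a hypersurface of bounded complexity. We take Frobenius roots \cite{BMS} instead. The same decomposition is used in \cite{HaS} to bound Waldschmidt constants. At a good place $w$, this places the orbit on a proper $w$-adic analytic subvariety. That is not yet a contradiction. However, the Frobenius roots also show that the germs of this subvariety along the orbit are defined over $K$ and converge at every place. We prove that a minimal subvariety with this property is smooth along the orbit and invariant. The argument can then be repeated on it, against minimality.

Theorem \ref{curve} uses instead a determinant of jets, in the manner of the slope method \cite{Bost}, and an induction modelled on the Nakai--Moishezon criterion.

{\bf Organisation of the paper.} Section 2 constructs the charts. Section 3 treats adelic power series and Frobenius roots. Section 4 constructs the auxiliary polynomials. The main results are proven in Section 5, and Section 6 contains some applications.

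\section{Formal charts along an orbit}

\subsection{Sizes of power series}
Fix absolute values $|\cdot |_v$ and weights $n_v>0$ for which the product formula $\sum _vn_v\log |a|_v=0$ holds and which define $h$. Choose a finite non-empty set of places $S$, containing the archimedean ones, such that the ring $R$ of $S$-integers has the following properties.

\begin{itemize}
\item $R$ is a principal ideal domain.
\item $X$ has a smooth locally closed model $\mathcal{X}\subset \mathbb{P}^M_R$, the map $f$ extends to $\mathcal{X}\rightarrow \mathcal{X}$, and $x\in \mathcal{X}(R)$.
\item Some rational functions $z_1,\ldots ,z_d$ identify the completion of $\mathcal{X}$ along $x$ with $R[[z]]$.
\item In characteristic $p$, the ring $R$ is \'etale over $\mathbb{F}_p[t]$ for some $t\in R$.
\end{itemize}

Let $\phi \in \mathcal{X}(R[[z]])$ be the resulting chart, so that $\phi (0)=x$. By the inverse function theorem it converges near $0$ at every place. We also fix a place $w\notin S$, with complete valuation ring $O_w$ and uniformiser $\pi$.

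For $G=\sum a_\alpha z^\alpha$ with coefficients in $K$ and $0<r\leq 1$, let $\|G\|_{v,r}$ be the supremum of the numbers $|a_\alpha |_vr^{|\alpha |}$ if $v$ is non-archimedean, and their sum otherwise. These norms are submultiplicative. For a vector of series we take the maximum over the entries. The \emph{size} of $G$ is
$$\sigma _r(G)=\sum _{v\in S}n_v\log \|G\|_{v,r}.$$
We denote by $\ord G$ the order of vanishing of $G$ at $z=0$.

\begin{lemma}\label{liouville}
There is $C=C(r)$ with the following property. If $G\in R[[z]]$ satisfies $\ord G\leq \eta$ and $\sigma _r(G)\leq \eta$, then the $(\pi ,z)$-adic order of $G$ in $O_w[[z]]$ is at most $C\eta$.
\end{lemma}
\begin{proof}
Let $a\neq 0$ be a coefficient of degree $\ord G$. Since $a\in R$, the product formula gives
$$-n_w\log |a|_w\leq \sum _{v\in S}n_v\log |a|_v\leq \eta +\eta \log (1/r)\sum _{v\in S}n_v.\qedhere$$
\end{proof}

\subsection{Lifts of the iterates}
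Every line bundle on $R[[z]]$ is trivial. Hence $f^n\circ \phi$ is represented by a vector $F_n\in R[[z]]^{M+1}$ whose entries generate the unit ideal. We call $F_n$ a \emph{lift}. It satisfies
\begin{equation}\label{height}
\sum _{v\in S}n_v\log \|F_n(0)\|_v=h(x_n).
\end{equation}
A sequence of positive integers $(s_n)$ is a \emph{gauge} if there are $r$, $C$ and lifts $F_n$ such that
$$\sigma _r(F_n)\leq Cs_n\quad \text{and}\quad s_{n+1}\leq Cs_n\qquad \text{for all }n\geq 0.$$
The Fatou hypothesis is used only in the next lemma.

\begin{lemma}\label{gauge}
If $x$ is a Fatou point, then $s_n=\lceil h^+(x_n)\rceil$ is a gauge.
\end{lemma}
\begin{proof}
The morphism $f$ is given by finitely many systems of homogeneous polynomials, so $h^+(f(y))\leq Ch^+(y)$ on $X$. This gives $s_{n+1}\leq Cs_n$.

Start with any lift $\widetilde F_n$. For $v\in S$, choose an index $i=i(v,n)$ which maximises $|\widetilde F_{n,i}(0)|_v$, and put $u_v=\widetilde F_{n,i}/\widetilde F_{n,i}(0)\in 1+(z)K[[z]]$. By equicontinuity there is $r\leq 1/2$, independent of $n$, such that $f^n\circ \phi$ maps the polydisc of radius $2r$ over $\mathbb{C}_v$ into the set where $|T_j|_v\leq 2|T_i|_v$ for all $j$. Here the $T_j$ are the homogeneous coordinates. The quotients $\widetilde F_{n,j}/\widetilde F_{n,i}$ are then analytic and bounded by $2$ on this polydisc. Cauchy's inequalities give
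$$\|\widetilde F_n/u_v\|_{v,r}\leq C\|\widetilde F_n(0)\|_v .$$

The units $u_v$ depend on $v$, and we replace them by a single one. Since $R$ is cocompact in $\prod _{v\in S}K_v$, there is $c\geq 1$ such that every element of this product is within $c$ of $R$ in each coordinate. For $u=1+\sum _{\alpha \neq 0}b_\alpha z^\alpha$, the coefficient of $z^\alpha$ in $uu_v$ is $b_\alpha$ plus an expression in the $b_\beta$ with $|\beta |<|\alpha |$. So we can choose the $b_\alpha \in R$ successively in such a way that all coefficients of $uu_v$ have absolute value at most $c$, for every $v\in S$.

Now $F_n=u\widetilde F_n=(uu_v)(\widetilde F_n/u_v)$ is a lift with $\|F_n\|_{v,r}\leq C'\|F_n(0)\|_v$, where $C'$ does not depend on $n$. We conclude by \eqref{height}.
\end{proof}

\section{Adelic power series and Frobenius roots}

In this section $K$ has characteristic $p$, and $q$ denotes a power of $p$. The element $t$ is a $p$-basis of $R$, of $K$, of $O_w$ and of every $K_v$. So an element $c$ of one of these rings is uniquely of the form $c=\sum _{a<q}t^ac_a^q$. For $q=p$, the equivalence of norms on $K_v$ over $K_v^p$ gives $|c_a|_v^p\leq C_v|c|_v$, with $C_v\geq 1$. By iteration,
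\begin{equation}\label{components}
|c_a|_v\leq C_v|c|_v^{1/q}\qquad \text{for all }q.
\end{equation}

\subsection{Adelic ideals}
Let $\mathcal{H}\subset K[[z]]$ be the ring of series which converge near $0$ at every place and have integral coefficients at all but finitely many places. We use this notation for any number of variables. An ideal of $K_w[[z]]$ is called \emph{adelic} if it is generated by elements of $\mathcal{H}$.

For a radical ideal $\mathfrak{a}$ in an excellent ring $A$, let $\mathfrak{a}^{s}$ be the radical ideal of the non-regular locus of $A/\mathfrak{a}$. If $\mathfrak{a}\neq A$, then $\mathfrak{a}^s$ strictly contains $\mathfrak{a}$. The operations $\mathfrak{a}\mapsto \sqrt{\mathfrak{a}}$ and $\mathfrak{a}\mapsto \mathfrak{a}^s$ commute with extension along regular homomorphisms \cite[\S 23, \S 32]{Mat}.

\begin{lemma}\label{adelic}
The implicit function theorem holds in $\mathcal{H}$. If $\mathfrak{a}$ is adelic, then so are $\sqrt{\mathfrak{a}}$ and $(\sqrt{\mathfrak{a}})^s$.
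\end{lemma}
\begin{proof}
The formal solution of an implicit equation is unique, and so are the quotient and remainder of a formal Weierstrass division. Suppose that the data lie in $\mathcal{H}$. The results converge at every place, by the analytic versions of these two theorems. They are integral at each place where the data are integral and the relevant Jacobian minor, or leading coefficient, is a unit. Hence both theorems hold in $\mathcal{H}$. Since $K$ is infinite, the usual induction on the number of variables shows that $\mathcal{H}$ is Noetherian.

By \eqref{components}, the elements $t,z_1,\ldots ,z_d$ form a $p$-basis of $\mathcal{H}$. Thus $\mathcal{H}$ is $F$-finite, hence excellent by Kunz's theorem \cite{Ku}. The same elements form a $p$-basis of $K_w[[z]]$, so the relative Frobenius of $\mathcal{H}\rightarrow K_w[[z]]$ is an isomorphism. By the Radu--Andr\'e theorem \cite{An}, a homomorphism of Noetherian $\mathbb{F}_p$-algebras with flat relative Frobenius is regular. The second assertion follows.
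\end{proof}

\subsection{Frobenius roots}
Let $\Lambda$ be a complete Noetherian local domain of characteristic $p$, with maximal ideal $\mathfrak{M}$ and finite residue field. For $G\in \Lambda$, define the ideal
$$J_q(G)=\{\varphi (G^{1/q}):~\varphi \in \Hom _\Lambda (\Lambda ^{1/q},\Lambda )\}.$$
It does not change when $G$ is multiplied by a unit, and $J_q(c^qG)=cJ_q(G)$. If $G$ lies in the Frobenius power $\mathfrak{a}^{[q]}$ of an ideal, then $J_q(G)\subset \mathfrak{a}$.

In the ring $\Lambda '=O_w[[u_1,\ldots ,u_e]]$ we can write uniquely
\begin{equation}\label{expansion}
G=\sum _{a<q,\ \alpha _i<q}t^au^\alpha G_{a,\alpha}^q,
\end{equation}
and $J_q(G)$ is generated by the $G_{a,\alpha}$; see \cite{BMS}. We need to compare the roots in a possibly singular $\Lambda$ with those in $\Lambda '$, uniformly in $q$.

\begin{lemma}\label{roots}
1) There is $a_0\in \mathbb{N}$, depending only on $\Lambda$, such that if $J_q(G)\subset \mathfrak{M}^{a+a_0}$, then $G$ is integral over $\mathfrak{M}^{aq}$.

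2) Let $\kappa :\Lambda \rightarrow \Lambda '$ be a homomorphism and $\mathfrak{x}=\kappa ^{-1}((u))$. Assume that $\kappa$ identifies the completion of $\Lambda _{\mathfrak{x}}$ with $K_w[[u]]$. Then there is $\delta \in \Lambda '\setminus (u)$ such that, for all $q$ and $G$,
$$\delta J_q(\kappa G)\subset \kappa (J_q(G))\Lambda '\qquad \text{and}\qquad \delta \,\kappa (J_q(G))\subset J_q(\kappa G).$$
\end{lemma}
\begin{proof}
Let $\mathfrak{x}$ be any prime such that $\Lambda _{\mathfrak{x}}$ is regular. The finite module $\Lambda ^{1/p}$ is free at $\mathfrak{x}$. So for some $c_0\notin \mathfrak{x}$, multiplication by $c_0$ on $\Lambda ^{1/p}$ factors through a finite free $\Lambda$-module. Taking roots of this statement and composing, the same holds for multiplication by $c_0^{1+1/p+\cdots +p/q}$ on $\Lambda ^{1/q}$. Hence it holds for multiplication by $c=c_0^2$. Thus $cG^{1/q}\in J_q(G)\Lambda ^{1/q}$, that is,
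\begin{equation}\label{test}
c^qG\in J_q(G)^{[q]}\qquad \text{for all }q\text{ and }G.
\end{equation}

1) Use \eqref{test} with $\mathfrak{x}=0$. Choose $a_0$ such that $\nu (c)\leq a_0\nu (\mathfrak{M})$ for the finitely many Rees valuations $\nu$ of $\mathfrak{M}$. If $J_q(G)\subset \mathfrak{M}^{a+a_0}$, then $\nu (G)\geq aq\,\nu (\mathfrak{M})$ for all these $\nu$, which is the claim.

2) Applying $\kappa$ and then $J_q$ to \eqref{test} gives $\kappa (c)J_q(\kappa G)\subset \kappa (J_q(G))\Lambda '$.

For the other inclusion, consider the map of finite $\Lambda '$-modules $\Lambda ^{1/q}\otimes _\Lambda \Lambda '\rightarrow \Lambda '^{1/q}$. It is an isomorphism at the prime $(u)$, because both sides have completion $K_w[[u]]^{1/q}$ there. So its kernel is torsion. Let $M_q$ be its image, and choose $\delta _0\notin (u)$ with $\delta _0\Lambda '^{1/p}\subset M_p$. Taking roots and composing as before, we get $\delta _0^2\Lambda '^{1/q}\subset M_q$ for all $q$.

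For $\varphi \in \Hom _\Lambda (\Lambda ^{1/q},\Lambda )$, the map $\varphi \otimes 1$ kills torsion, and so induces $\varphi ':M_q\rightarrow \Lambda '$. The linear form $y\mapsto \varphi '(\delta _0^2y)$ on $\Lambda '^{1/q}$ sends $(\kappa G)^{1/q}$ to $\delta _0^2\kappa (\varphi (G^{1/q}))$. Hence $\delta =\kappa (c)\delta _0^2$ satisfies both requirements.
\end{proof}

For $B>0$, let $\mathcal{B}(r,B)$ be the set of $g\in R[[u]]$ with $g(0)=0$ and $\|g\|_{v,r}\leq B$ for all $v\in S$. It is contained in $\mathcal{H}$. Each coefficient of $g$ ranges over a finite set, so $\mathcal{B}(r,B)$ is a compact subset of $\Lambda '$.

\begin{lemma}\label{bounded}
Let $e\leq d$, and let $r$ and $C$ be given. There is $B$ with the following property. If $0\neq G\in R[[u_1,\ldots ,u_e]]$ satisfies $\ord G\geq dq$ and $\sigma _r(G)\leq Cq$, then $J_q(G)\subset \Lambda '$ is generated by elements of $\mathcal{B}(r,B)$.
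\end{lemma}
\begin{proof}
The series $G_{a,\alpha}$ in \eqref{expansion} lie in $R[[u]]$. They vanish at $0$, since $|\alpha |<dq$. By \eqref{components},
$$\|G_{a,\alpha}\|_{v,r}\leq C_vr^{-d}\|G\|_{v,r}^{1/q}.$$
By the $S$-unit theorem and the bound on $\sigma _r(G)$, there is $\varepsilon \in R^\times$ such that the numbers $|\varepsilon |_v\|G\|_{v,r}^{1/q}$, for $v\in S$, are bounded above in terms of $C$ only. The series $\varepsilon G_{a,\alpha}$ are the required generators.
\end{proof}

\section{Auxiliary polynomials}

In this section we fix a gauge $(s_n)$, with radius $r$ and lifts $F_n$. For each $k$ there is a positive integer $c_k$ such that
\begin{equation}\label{ck}
\sigma _r(F_j)\leq c_k,\qquad \sigma _r(F_{j+n})\leq c_ks_n\qquad (0\leq j\leq k,~n\geq 0).
\end{equation}
Let $W$ have dimension $e\geq 1$. We have $(s_nH_1+H_2)^e\cdot \Gamma _n(W)\geq s_n^{e-1}\deg (f^n|_W)$. So for fixed $n$ and large $b$, the monomials of bidegree $(bs_n,b)$ span on $\Gamma _n(W)$ a space of dimension at least
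\begin{equation}\label{count}
\frac{(bs_n)^e}{2\,e!}\cdot \frac{\deg (f^n|_W)}{s_n}.
\end{equation}

\subsection{Small polynomials with many zeros}
Let $1\leq e\leq d$, and let $\zeta \in R[[u_1,\ldots ,u_e]]^d$ satisfy $\zeta (0)=0$ and converge near $0$ at the places of $S$. Choose $\rho \leq 1$ with $\|\zeta \|_{v,\rho}\leq r$ for $v\in S$. Then $\|F_n\circ \zeta \|_{v,\rho}\leq \|F_n\|_{v,r}$. For a bihomogeneous polynomial $P$ and a given $n$, put
$$P_j=P(F_j\circ \zeta ,F_{j+n}\circ \zeta ).$$

\begin{lemma}\label{siegel}
Assume that $K$ has characteristic $p$ and that $\deg (f^n)/s_n$ is unbounded. There is a constant $C$ with the following property. For every $k$, there are integers $n$ and $\eta \geq d$, and a bihomogeneous polynomial $P$ over $R$ which does not vanish on $\Gamma _n(X)$, such that
$$\ord P_j\geq \eta \quad \text{and}\quad \sigma _\rho (P_j)\leq C\eta \qquad \text{for }0\leq j\leq k.$$
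\end{lemma}
\begin{proof}
Put $\eta =2c_kbs_n$ and $E=(k+1)\eta ^d$. By \eqref{count} we can choose $n$, and then $b$ large, so that there are $2E$ monomials of bidegree $(bs_n,b)$ which are linearly independent on $\Gamma _n(X)$. We look for $P$ in their span.

For each of these monomials $Q$, we have $\|Q_j\|_{v,\rho}\leq \|F_j\|_{v,r}^{bs_n}\|F_{j+n}\|_{v,r}^b$. By \eqref{ck}, the weighted sum over $S$ of the logarithms of the right hand sides is at most $\eta$. The vanishing conditions are therefore at most $E$ linear equations over $R$, each of height at most $C_1\eta$. Here $C_1$ depends on $\rho$ and $S$, but not on $k$.

Since there are $2E$ unknowns, Siegel's lemma gives a non-zero solution of height at most $C_2\eta$. (On the curve with function field $K$, the solutions form a vector bundle of rank at least $E$ and degree at least $-O(E\eta )$, and one applies the Riemann--Roch theorem.) Scale the solution to a primitive vector over $R$. Then $\sigma _\rho (P_j)\leq (C_2+1)\eta$.
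\end{proof}

\subsection{Interpolation of jets}
Here $K$ is any global field. A \emph{multidegree} is a finitely supported sequence $\mathbf{a}=(a_n)_{n\geq 0}$ of non-negative integers, and its weight is $|\mathbf{a}|=\sum a_ns_n$. A \emph{monomial} of multidegree $\mathbf{a}$ is a product $Q=\prod _nQ^{(n)}\circ f^n$, where $Q^{(n)}$ is a monomial of degree $a_n$ in the homogeneous coordinates.

Let $y\neq y'$ be points of $X(K)$. Let $\mathcal{O}$ be the semi-local ring of $X_{\overline K}$ at $\{y,y'\}$, and $\mathfrak{m}$ its Jacobson radical. For each $n$, fix a linear form $l_n$ which vanishes at neither $f^n(y)$ nor $f^n(y')$. Let $A(\mathbf{a})\subset \mathcal{O}$ be the $\overline K$-span of the functions $Q/\prod (l_n\circ f^n)^{a_n}$. Then $1\in A(\mathbf{a})$ and $A(\mathbf{a})A(\mathbf{b})\subset A(\mathbf{a}+\mathbf{b})$.

\begin{lemma}\label{jets}
Assume that $\deg (f^n|_Z)/s_n$ is unbounded for every curve $Z$ through $y$ or $y'$. Then for every $\epsilon >0$ and all large $\eta$, there is $\mathbf{a}$ with $|\mathbf{a}|\leq \epsilon \eta$ such that $A(\mathbf{a})\rightarrow \mathcal{O}/\mathfrak{m}^\eta$ is surjective.
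\end{lemma}
\begin{proof}
First, $\deg (f^n|_W)/s_n$ is unbounded for every positive dimensional subvariety $W$ through $y$ or $y'$. Indeed, if $\dim W\geq 2$, let $W'$ be a component through that point of a hyperplane section of $W$. Then $\Gamma _n(W')$ is a component of an effective Cartier divisor of class $H_1$ on $\Gamma _n(W)$. As $H_1$ and $H_2$ are nef, $\deg (f^n|_{W'})\leq \deg (f^n|_W)$, and we conclude by induction.

Call a finite $\mathcal{O}$-module $\mathcal{M}$ \emph{good} if for every $\epsilon >0$ there is a finite dimensional $\overline K$-subspace $V\subset \mathcal{M}$ such that, for all large $\eta$,
$$\mathcal{M}=A(\mathbf{a})V+\mathfrak{m}^\eta \mathcal{M}\qquad \text{for some }\mathbf{a}\text{ with }|\mathbf{a}|\leq \epsilon \eta .$$
Modules of finite length are good, and an extension of good modules is good. We show by induction on the dimension of the support that every $\mathcal{M}$ is good. Using a prime filtration, we may assume that $\mathcal{M}=\mathcal{O}/\mathfrak{q}$, where $\mathfrak{q}$ is the ideal of a subvariety $W$ of dimension $e\geq 1$.

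Let $\mathbf{b}$ have the entry $bs_n$ at the index $0$, the entry $b$ at the index $n\geq 1$, and zeros elsewhere. Put $j=\lceil |\mathbf{b}|/\epsilon \rceil$. Then $\dim \mathcal{M}/\mathfrak{m}^j\mathcal{M}\leq C(bs_n)^e$, with $C$ independent of $n$ and $b$. By \eqref{count}, for suitable $n$ and $b$ there is $\psi \in A(\mathbf{b})$ whose image in $\mathcal{M}$ is non-zero and lies in $\mathfrak{m}^j\mathcal{M}$.

The module $\mathcal{M}/\psi \mathcal{M}$ is good by induction. So there is $V$ such that, for large $\eta$, we have $\mathcal{M}=A(\mathbf{a})V+\psi \mathcal{M}+\mathfrak{m}^\eta \mathcal{M}$ with $|\mathbf{a}|\leq \epsilon \eta$. Substitute this equality into itself $i=\lceil \eta /j\rceil$ times. This gives
$$\mathcal{M}=A(\mathbf{a}+i\mathbf{b})V+\mathfrak{m}^\eta \mathcal{M},$$
and $|\mathbf{a}+i\mathbf{b}|\leq 3\epsilon \eta$ for large $\eta$. Thus $\mathcal{M}$ is good.

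Finally take $\mathcal{M}=\mathcal{O}$. After multiplication by a unit of $\mathcal{O}$, the space $V$ lies in $A((a_0,0,0,\ldots ))$ for some $a_0$ independent of $\eta$. The lemma follows.
\end{proof}

\section{Proofs of the main results}

We prove both inequalities for an arbitrary gauge $(s_n)$.

\subsection{The case of positive characteristic}

\begin{theorem}\label{general}
Assume that $K$ has characteristic $p$, and that the orbit of $x$ is unramified and Zariski dense. Then $\deg (f^n)=O(s_n)$ for every gauge $(s_n)$.
\end{theorem}
\begin{proof}
Assume that $\deg (f^n)/s_n$ is unbounded.

{\bf Step 1: special ideals.} The residue field of $w$ is finite. So there are $n_0\geq 0$ and $N\geq 1$ such that the points $x_{n_0+Nm}$, for $m\geq 0$, all have the same reduction at $w$. These points are Zariski dense, because finitely many of the images of this set under iterates of $f$ cover a tail of the orbit.

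Let $\Lambda _0\cong O_w[[y_1,\ldots ,y_d]]$ be the complete local ring of $\mathcal{X}$ at the common reduction. Let $\tau$ be the endomorphism of $\Lambda _0$ induced by $f^N$. The chart $f^{n_0+Nm}\circ \phi$ induces a local homomorphism
$$\iota _m:\Lambda _0\rightarrow O_w[[z]],\qquad \text{with }\iota _{m+1}=\iota _m\circ \tau .$$
The prime $\mathfrak{x}_m=\iota _m^{-1}((z))$ is the ideal of $x_{n_0+Nm}$. As the orbit is unramified, $\iota _m$ identifies the completion of $(\Lambda _0)_{\mathfrak{x}_m}$ with $K_w[[z]]$. Since $\Lambda _0$ is excellent, $\iota _m:\Lambda _0\rightarrow K_w[[z]]$ is a regular homomorphism.

For an ideal $\mathfrak{a}\subset \Lambda _0$, define its $m$-th \emph{germ} to be $\mathfrak{a}_m=\iota _m(\mathfrak{a})K_w[[z]]$. We call $\mathfrak{a}$ \emph{special} if $\mathfrak{a}_m$ is a proper adelic ideal for all $m$ in some infinite arithmetic progression. The zero ideal is special. Let $\mathfrak{p}$ be maximal among the special ideals.

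Changing $n_0$ and $N$ replaces a progression by the set of all $m\geq 0$ and $\tau$ by a power, without changing $\Lambda _0$. We will do this freely.

{\bf Step 2: $\mathfrak{p}$ is prime, and its germs are smooth and constant.} The ideal generated by all the $\tau ^j(\mathfrak{p})$, $j\geq 0$, has the germs $\sum _{j\geq m}\mathfrak{p}_j$. So it is special, and $\tau (\mathfrak{p})\subset \mathfrak{p}$ by maximality. It follows that $\mathfrak{p}_{m+1}\subset \mathfrak{p}_m$. Hence we may assume that all the rings $K_w[[z]]/\mathfrak{p}_m$ have the same dimension $e$.

By Lemma \ref{adelic}, the ideal $\sqrt{\mathfrak{p}}$ is special, so $\mathfrak{p}$ is radical. By the same lemma, the germs of $\mathfrak{p}^s$ are adelic. But $\mathfrak{p}^s$ strictly contains $\mathfrak{p}$, so it is not special. Therefore infinitely many of its germs are the unit ideal. For such an index $m$, the ring $K_w[[z]]/\mathfrak{p}_m$ is regular, so $\mathfrak{p}_m$ is prime. Each earlier germ contains $\mathfrak{p}_m$ and has the same dimension, hence equals it. Thus all germs are equal to a single adelic ideal $\mathfrak{P}$, and $K_w[[z]]/\mathfrak{P}$ is regular of dimension $e$.

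The ideal $\iota _m^{-1}(\mathfrak{P})$ is the unique minimal prime of $\mathfrak{p}$ inside $\mathfrak{x}_m$, and its $m$-th germ is $\mathfrak{P}$. These primes are finite in number, and $\iota _{m+1}^{-1}(\mathfrak{P})=\tau ^{-1}(\iota _m^{-1}(\mathfrak{P}))$. So they form an eventually periodic sequence, and one of them is special. By maximality it equals $\mathfrak{p}$. Hence $\mathfrak{p}$ is prime, and $\mathfrak{p}=\iota _m^{-1}(\mathfrak{P})$ for all $m$. Since the $\mathfrak{x}_m$ are distinct, $e\geq 1$.

The ideal $\mathfrak{P}$ is generated by $d-e$ elements of $\mathcal{H}$ with independent linear parts. By the implicit function theorem, after reordering the variables it is the ideal of a graph $z''=\theta (z')$. Here $z'=(z_1,\ldots ,z_e)$, the entries of $\theta$ lie in $\mathcal{H}$, and $\theta (0)=0$. Choose $0\neq a\in R$ such that
$$\zeta (u)=(au,\theta (au))\in R[[u]]^d.$$
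Put $\Lambda =\Lambda _0/\mathfrak{p}$, with maximal ideal $\mathfrak{M}$, and $\Lambda '=O_w[[u]]$, with maximal ideal $\mathfrak{M}'$. The formula $\kappa _m(g)=\iota _m(g)\circ \zeta$ defines injective local homomorphisms $\kappa _m:\Lambda \rightarrow \Lambda '$. They satisfy the hypothesis of part 2) of Lemma \ref{roots}.

{\bf Step 3: Frobenius roots of the auxiliary polynomials.} Fix $k$, and apply Lemma \ref{siegel} to $\zeta$ and the integer $n_0+Nk$. We obtain $n$, $\eta$ and $P$. Represent the identity and $f^n$ on $\Lambda _0$ by unimodular vectors $E_0,E_n\in \Lambda _0^{M+1}$, and let $G_k\in \Lambda$ be the class of $P(E_0,E_n)$. Two unimodular vectors which represent the same point differ by a unit. Hence
\begin{equation}\label{unit}
\kappa _m(G_k)\in \Lambda '^{\times}\cdot P_{n_0+Nm}\qquad \text{for all }m\geq 0.
\end{equation}
If $G_k$ were zero, then $P$ would vanish at $(y,f^n(y))$ for all the points $y=x_{n_0+Nm}$, and so on $\Gamma _n(X)$. Thus $G_k\neq 0$, and all the series $P_{n_0+Nm}$ are non-zero.

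Let $\eta _k\geq \eta$ be the least of the orders $\ord P_{n_0+Nm}$ for $0\leq m\leq k$, attained at $m=m_k$. Let $q_k$ be the power of $p$ with $dq_k\leq \eta _k<pdq_k$. With a constant $C$ independent of $k$, we then have
\begin{equation}\label{uniform}
\ord P_{n_0+Nm}\geq dq_k,\qquad \sigma _\rho (P_{n_0+Nm})\leq Cq_k\qquad (0\leq m\leq k).
\end{equation}
Put
$$I_k=J_{q_k}(G_k)\subset \Lambda ,\qquad I_{k,m}=J_{q_k}(\kappa _mG_k)\subset \Lambda '.$$
These ideals have the following three properties.

a) \emph{There is $a_1$, independent of $k$, such that $I_k\not\subset \mathfrak{M}^{a_1}$.} Indeed, Lemma \ref{liouville} applied at the index $m_k$ gives an integer $a_2$, independent of $k$, with $\kappa _{m_k}(G_k)\notin \mathfrak{M}'^{a_2q_k}$. The powers of $\mathfrak{M}'$ are integrally closed and $\kappa _{m_k}$ is local. So $G_k$ is not integral over $\mathfrak{M}^{a_2q_k}$. By part 1) of Lemma \ref{roots}, we can take $a_1=a_2+a_0$.

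b) \emph{For $m\leq k$, the ideal $I_{k,m}$ is generated by elements of a set $\mathcal{B}=\mathcal{B}(\rho ,B)$ which is independent of $k$ and $m$.} This follows from \eqref{unit}, \eqref{uniform} and Lemma \ref{bounded}.

c) \emph{For each $m$ there is $\delta _m\in \Lambda '\setminus (u)$, independent of $k$, such that}
$$\delta _mI_{k,m}\subset \kappa _m(I_k)\Lambda ',\qquad \delta _m\kappa _m(I_k)\subset I_{k,m}.$$
This is part 2) of Lemma \ref{roots}.

{\bf Step 4: passing to the limit.} Fix a non-principal ultrafilter on the indices $k$. The rings $\Lambda$ and $\Lambda '$ are compact. For subsets $Y_k$ of one of them, let $\lim Y_k$ be the set of limits along the ultrafilter of sequences $g_k\in Y_k$. The quotient by any power of the maximal ideal is finite. So in each such quotient, $Y_k$ and $\lim Y_k$ have the same image for almost all $k$.

Define the ideals $I=\lim I_k$ and $I'_m=\lim _kI_{k,m}$. By a), $I\neq 0$.

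The set $\lim _k(\mathcal{B}\cap I_{k,m})$ is contained in $\mathcal{B}\cap I'_m$, because $\mathcal{B}$ is compact. By b), it generates $I'_m$ modulo every power of $\mathfrak{M}'$. By Krull's intersection theorem, it generates $I'_m$.

In the same way, the inclusions in c) hold for $I$ and $I'_m$ modulo every power of $\mathfrak{M}'$, and hence they hold exactly. As $\delta _m$ is a unit of $K_w[[u]]$, we obtain
$$\kappa _m(I)K_w[[u]]=I'_mK_w[[u]]\qquad \text{for all }m\geq 0.$$
So this ideal is generated by elements of $\mathcal{B}$.

Let $\mathfrak{a}\subset \Lambda _0$ be the preimage of $I$. Its germ $\mathfrak{a}_m$ is generated by $\mathfrak{P}$ and by series $g(z'/a)$ with $g\in \mathcal{B}$. These series lie in $\mathcal{H}$ and vanish at $0$. Thus $\mathfrak{a}$ is special. It strictly contains $\mathfrak{p}$ because $I\neq 0$. This contradiction proves the theorem.
\end{proof}

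\subsection{Proof of Theorems \ref{main} and \ref{thick}}
The inequality in Theorem \ref{main} follows from Lemma \ref{gauge} and Theorem \ref{general}. Together with \eqref{upper}, it gives the value of the limit.

For Theorem \ref{thick}, take $\mathcal{X}=\mathbb{A}^d_R$, $\phi (z)=x+z$ and $F_n=(1,f^n(x+z))$. The norm $\|F_n\|_{v,r}$ is the maximum of $1$ and the supremum in the statement. Since $f$ is polynomial, $\sigma _r(F_{n+1})\leq C(1+\sigma _r(F_n))$. So $s_n=1+\lceil \sigma _r(F_n)\rceil$ is a gauge, and Theorem \ref{general} applies. \qed

\subsection{Proof of Theorem \ref{curve}}
Let $(s_n)$ be the gauge of Lemma \ref{gauge}. Assume that $\deg (f^n|_Z)/s_n$ is unbounded for every curve $Z$ through a point of the orbit.

Let $L\geq 1$ be an integer. The set $\mathcal{X}(O_w/\pi ^L)$ is finite and the orbit is infinite. So there are $j<j'$ such that $x_j\neq x_{j'}$ and $x_j\equiv x_{j'}\pmod{\pi ^L}$. For a monomial $Q$ of multidegree $\mathbf{a}$ and $i\in \{j,j'\}$, put
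$$Q_i=\prod _nQ^{(n)}(F_{i+n})\in R[[z]].$$
Apply Lemma \ref{jets} to $x_j$ and $x_{j'}$, with $\epsilon =1/c_{j'}$. The charts $f^j\circ \phi$ and $f^{j'}\circ \phi$ are formal isomorphisms over $K$. So for large $\eta$ there is $\mathbf{a}$, with $c_{j'}|\mathbf{a}|\leq \eta$, such that the pairs $(Q_j,Q_{j'})$ span $(K[z]/(z)^\eta )^2$.

Choose a basis among these pairs. Let $\Delta \in R\setminus \{0\}$ be the determinant of the matrix of their coefficients, which has $D\leq 2\eta ^d$ rows. A row corresponds to an index $i$ and an exponent $\alpha$ with $|\alpha |<\eta$. At $v\in S$, its entries are bounded by $r^{-\eta}\prod _n\|F_{i+n}\|_{v,r}^{a_n}$. By \eqref{ck},
\begin{equation}\label{det}
\sum _{v\in S}n_v\log |\Delta |_v\leq D\Big(\eta +\big(\eta \log (1/r)+\log D\big)\sum _{v\in S}n_v\Big)\leq C\eta ^{d+1},
\end{equation}
where $C$ is independent of $L$.

We now estimate $\Delta$ at $w$. The complete local ring of $\mathcal{X}$ at the common reduction of the two points is $O_w[[y]]$. Choose the coordinates so that $x_j=0$ and $x_{j'}=(\delta ,0,\ldots ,0)$, where $\pi ^L$ divides $\delta$. Let $\mathfrak{b}$ and $\mathfrak{b}'$ be the ideals of these two points. Represent each $f^n$ by a unimodular vector over $O_w[[y]]$. Then each $Q$ defines an element of $O_w[[y]]$, whose pullback by $f^i\circ \phi$ is $Q_i$ times a unit independent of $Q$. So our matrix factors through $O_w$-linear maps
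$$O_w[[y]]\longrightarrow O_w[[y]]/\mathfrak{b}^\eta \oplus O_w[[y]]/\mathfrak{b}'^\eta \longrightarrow (O_w[z]/(z)^\eta )^2,$$
in which the last two modules are free of rank $D$. The cokernel of the first map is
$$\bigoplus _{\beta \in \mathbb{N}^{d-1},\ |\beta |<\eta}O_w[y_1]\big/\big(y_1^{\eta -|\beta |},(y_1-\delta )^{\eta -|\beta |}\big).$$
By the formula for the resultant, its length is
$$\ord _w(\delta )\sum _\beta (\eta -|\beta |)^2\geq cL\eta ^{d+1},$$
where $c>0$ depends only on $d$. Hence $\ord _w(\Delta )\geq cL\eta ^{d+1}$. For large $L$, this contradicts \eqref{det} and the product formula. \qed

\section{Extensions and applications}

\subsection{Reduction to curves over number fields}
Say that a curve $Z$ is \emph{slow} if $\liminf \deg (f^n|_Z)^{1/n}<\lambda _1(f)$. This condition involves no heights. Theorem \ref{curve} and \eqref{upper} give the following.

\begin{corollary}\label{slow}
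Let $K$ be a global field, and $x$ a Fatou point with an infinite unramified orbit which meets no slow curve. Then $\lim h^+(f^n(x))^{1/n}=\lambda _1(f)$.
\end{corollary}

Suppose for example that $X$ is projective, and let $D\neq 0$ be a nef class with $f^*D=\lambda _1(f)D$. Then $\deg (f^n|_Z)\geq c\,\lambda _1(f)^n(D\cdot Z)$ for some $c>0$. So the corollary applies as soon as the orbit meets no curve with $D\cdot Z=0$.

\subsection{Semi-conjugacies}
By the product formula for relative dynamical degrees, it is enough to check the hypotheses on a suitable factor.

\begin{corollary}
Let $K$ have characteristic $p$. Let $g:Y\rightarrow Y$ be a dominant endomorphism of a smooth quasi-projective variety, and $\varpi :X\rightarrow Y$ a dominant morphism with $\varpi \circ f=g\circ \varpi$. Assume that $0<\dim Y<\dim X$ and $\lambda _1(f|\varpi )\leq \lambda _1(g)$. If $\varpi (x)$ is a Fatou point of $g$ with an unramified, Zariski dense orbit, then $\lim h^+(f^n(x))^{1/n}=\lambda _1(f)$.
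\end{corollary}
\begin{proof}
The product formula \cite{Tr,Da} gives $\lambda _1(f)=\max \{\lambda _1(g),\lambda _1(f|\varpi )\}=\lambda _1(g)$. We also have $h^+(g^n(\varpi (x)))\leq Ch^+(f^n(x))$. Now apply Theorem \ref{main} to $g$, and \eqref{upper} to $f$.
\end{proof}

\subsection{The remaining cases}
Over a number field, the proof of Theorem \ref{general} lacks an analogue of Lemma \ref{bounded}. One would need to attach to a series of order $\eta$ and size $O(\eta )$ a canonical ideal, such as a multiplier ideal, with generators of bounded size at all places simultaneously.

At a Julia point, the radius in Lemma \ref{gauge} has to shrink as $n$ grows. The constants in Step 3 then depend on $k$, and the limit ideal in Step 4 may be zero. We do not know how to overcome either difficulty.

\end{document}
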